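\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\mathfrak{B}^1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Ois}{\mathbf{O}_2^{is}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\title{Buildings of centralizers in classical groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a unitary group, possibly quaternionic, over a non-Archimedean local field of odd residue characteristic, and let $H$ centralize a Lie algebra element which generates a product of fields. Skodlerack proved that the building of $H$ has an affine, $H$-equivariant embedding into the building of $G$ which respects apartments and Moy--Prasad filtrations. He also showed how far the filtrations determine this embedding. We give a short proof of all these statements. It starts from the description of buildings by norms and uses no earlier theorem on buildings of centralizers.
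\end{abstract}

\section{Introduction}

This article concerns the position of the building of a centralizer inside the building of a $p$-adic classical group. General results on maps between buildings are due to Landvogt \cite{La} and to Prasad and Yu \cite{PY}. The theory of types needs maps which are moreover compatible with the Lie algebra filtrations (CLF). Broussous and Lemaire \cite{BL} constructed them for $\mathrm{GL}_m(D)$, and Broussous and Stevens \cite{BS} for unitary groups over commutative fields. Skodlerack \cite{Sk,Th} added the quaternionic groups and settled the question of uniqueness. Our purpose is to simplify the proof of his theorem.

Let $G$ be the unitary group of an $\epsilon$-hermitian space over a division algebra $D$ with center $k$, a non-Archimedean local field of odd residue characteristic. Let $\beta$ be an element of its Lie algebra such that $E=k[\beta]$ is a product of fields, which need not be separable over $k$. The centralizer $H$ of $\beta$ is a product of general linear and unitary groups $H_i$. The theorem \cite[7.2, 9.2, 11.3, 12.3]{Sk} says that there is an injective, affine, $H$-equivariant CLF-map
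\[j:\Bu(H)\longrightarrow\Bu(G)\]
of extended buildings, whose image is the set of self-dual $o_E$-$o_D$-lattice functions. This map sends apartments into apartments, and it is toral if $\beta$ is separable. It is unique in the following two senses.
\begin{enumerate}
\item[(a)] If all $H_i$ are unitary and none is the orthogonal group of a hyperbolic plane, there is no other CLF-map.
\item[(b)] In general, an affine CLF-map which is equivariant for the center of the identity component of $H$ is the composite of $j$ with a translation of $\Bu(H)$.
\end{enumerate}

The proof in \cite{Sk} rests on the construction and the torality theorem of \cite{BL} and on the uniqueness theorem \cite[10.3]{BS}. It also needs a factorization of CLF-maps, a matrix computation in a Witt basis, and the determination of the rational characters of $G$. We use none of these. Four observations take their place.
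\begin{enumerate}
\item If $D$ is a quaternion algebra and $F|k$ is finite, then either $F\otimes_kD$ is a division algebra or $F$ and $D$ share a quadratic subfield. So on each factor $j$ is either the identity on norms or a sum of two copies of a norm.
\item Skew endomorphisms are alternating or symmetric tensors, twisted by the involution. If two self-dual norms give the same filtration, their differences $\delta_s$ on a common splitting basis therefore satisfy $\delta_s+\delta_l=0$ for $s\ne l$. This nearly always forces $\delta=0$.
\item A root element fixes half an apartment, so it cannot change the values of an affine function on that apartment.
\item An apartment is the convex hull of an orbit of its torus, so torality can be checked at a single point.
\end{enumerate}

Several ideas come from the earlier papers. Formula \eqref{eq:two} is a quadratic instance of the formula of \cite[II.3.1]{BL}, except that we allow the subfield to be ramified. Our argument for it depends on $D$ having index at most two, and does not reprove \cite{BL} for other indices. The valuation of $F\otimes_kD$ is computed by other means in \cite{Sk2}. Comparing dualities through operator norms follows \cite[3.5]{BS} and \cite[\S7]{Sk}. Writing a symmetric element as a product of two skew ones is taken from \cite[11.2]{BS} and \cite[\S8]{Sk}. The reduction of (b) to a statement on affine functions is Skodlerack's; he proves that statement from the thickness of the building (compare also \cite{LS}).

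Sections \ref{sec:not} and \ref{sec:norms} fix the notation and recall norms. In \S\ref{sec:MP} we recover a norm from its filtration. The centralizer is described in \S\ref{sec:cent}, and $j$ is constructed in \S\S\ref{sec:E}--\ref{sec:ex}. Statement (a) is proved in \S\ref{sec:all}, statement (b) in \S\S\ref{sec:rig}--\ref{sec:gen}, and torality in \S\ref{sec:tor}.

\section{Notation}\label{sec:not}

The valuation $\nu$ of $k$ extends uniquely to every finite-dimensional division algebra over $k$. We write $\nu$ for all these extensions and never rescale them. They are invariant under involutions, and $\nu(2)=0$.

Let $D$ be a finite-dimensional central division algebra over $k$ with an involution $\rho$, and let $k_0$ be the fixed field of $\rho$ in $k$. Then $D$ is $k$ or a quaternion algebra \cite[10.2.2]{Sch}. Let $V$ be a finite-dimensional right $D$-vector space with a non-degenerate $\epsilon$-hermitian form $h$, where $\epsilon=\pm1$:
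\[h(v\lambda,w\mu)=\rho(\lambda)h(v,w)\mu,\qquad h(w,v)=\epsilon\rho(h(v,w)).\]
We write $\sigma$ for the adjoint involution of $\End_D(V)$, and $\bG=\mathbf U(h)$ for the unitary group over $k_0$. Put $G=\bG(k_0)$. Its Lie algebra $\g$ consists of the \emph{skew} endomorphisms, those with $\sigma(a)=-a$. All buildings are extended buildings.

\section{Norms and buildings}\label{sec:norms}

In this section and the next, $\Delta$ is any finite-dimensional division algebra over $k$, and $W$ is a finite-dimensional right $\Delta$-vector space.

A \emph{$\Delta$-norm} is a map $x:W\to\R\cup\{\infty\}$ which is infinite only at $0$, satisfies $x(v\lambda)=x(v)+\nu(\lambda)$, and is ultrametric: $x(v+w)\ge\min(x(v),x(w))$. These maps form a set $\Norm_\Delta(W)$, on which $\mathrm{GL}_\Delta(W)$ acts by $gx=x\circ g^{-1}$. The lattice function of $x$ is $\Lambda_x(t)=\{v: x(v)\ge t\}$; we work with $x$ itself.

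A decomposition $W=\bigoplus W_l$ \emph{splits} $x$ if $x(\sum w_l)=\min x(w_l)$, and we then write $x=\bigoplus x|_{W_l}$. A basis splits $x$ if its lines do. Any two norms $x,y$ have a common splitting basis $(e_s)$ \cite[1.26]{BT1}.

For $0<\theta<1$ let $m_\theta(x,y)$ be the norm split by $(e_s)$ with values $\theta x(e_s)+(1-\theta)y(e_s)$. It majorizes the function $\theta x+(1-\theta)y$ and agrees with it on the lines $e_s\Delta$. So it is the least ultrametric function majorizing $\theta x+(1-\theta)y$. In particular it depends neither on the basis nor on the division algebra over which $x$ and $y$ are regarded as norms. The operations $m_\theta$ define the affine structure of $\Norm_\Delta(W)$. Forming direct sums and adding constants are affine operations.

The \emph{operator norm} of an endomorphism $a$ is
\[\|a\|_x=\inf_{v\ne0}\,\bigl(x(av)-x(v)\bigr).\]
It is ultrametric, and $\|ab\|_x\ge\|a\|_x+\|b\|_x$. If $(e_s)$ splits $x$, it suffices to take the infimum over the $e_s$. A decomposition splits $x$ if and only if its projectors have operator norm $\ge0$.

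Now let $W$ carry a non-degenerate $\epsilon$-hermitian form, for which we again use the letters $h,\rho,\sigma$. The \emph{dual} of $x$ is
\[x^\#(v)=\inf_{w\ne0}\,\bigl(\nu(h(v,w))-x(w)\bigr).\]
Let $(e_s)$ split $x$, and let $(e_s^*)$ be the dual basis, so that $(h(e_s^*,e_l))_{s,l}$ is the identity matrix. Since $h(\sum e_s^*\lambda_s,\sum e_s\mu_s)=\sum\rho(\lambda_s)\mu_s$, we find that
\begin{equation}\label{eq:dual}
(e_s^*)\text{ splits }x^\#,\qquad x^\#(e_s^*)=-x(e_s).
\end{equation}
Thus $\#$ is an affine, order-reversing involution, and $(x+c)^\#=x^\#-c$ for $c\in\R$. The matrix of $\sigma(a)$ in $(e^*_s)$ is the $\rho$-transpose of the matrix of $a$ in $(e_s)$, whence
\begin{equation}\label{eq:adj}
\|\sigma(a)\|_{x^\#}=\|a\|_x.
\end{equation}
A \emph{Witt decomposition} is an orthogonal decomposition $W=L_0\oplus\bigoplus_{s>0}(L_s\oplus L_{-s})$ in which $L_0$ is anisotropic and the $L_{\pm s}$ are isotropic lines.

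\begin{theorem}[Bruhat--Tits {\cite[2.11]{BT1}, \cite[2.9, 2.12, 2.13]{BT2}}]\label{thm:BT}
There are affine equivariant identifications as follows.
\begin{enumerate}
\item The building of $\mathbf{GL}_\Delta(W)$ is $\Norm_\Delta(W)$. An apartment consists of the norms split by a given decomposition into lines. Its torus acts by scalars on these lines.
\item The building of $\mathbf U(h)$ is the set of self-dual norms. An apartment consists of those split by a given Witt decomposition. Its torus acts trivially on $L_0$ and by scalars $\lambda_s^{\pm1}$ on $L_{\pm s}$. The building is a point if $h$ is anisotropic.
\end{enumerate}
\end{theorem}

One case is exceptional. We call $(W,h)$ a \emph{split plane} if $\Delta$ is commutative and $h$ is an isotropic symmetric bilinear form in dimension two. This is the case in which $\mathbf U(h)$ is the isotropic orthogonal group $\Ois$. There are then just two isotropic lines $L_{\pm1}$, so the building is a single apartment. Its \emph{translations} add $\pm c$ to a norm on $L_{\pm1}$, and the identity component $\mathbf G_m$ acts by translations.

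\section{The Moy--Prasad filtrations}\label{sec:MP}

The \emph{Lie algebra filtration} of a point $y\in\Bu(G)$ is
\[\g_y(t)=\{a\in\g:\|a\|_y\ge t\}=\{a\in\g: a\Lambda_y(s)\subseteq\Lambda_y(s+t)\text{ for all }s\}.\]
By Lemaire \cite{Le} it is the filtration of Moy and Prasad \cite{MP}. As in \cite{Sk}, only the displayed description enters the proofs.

\begin{lemma}\label{lem:key}
Let $x,y\in\Norm_\Delta(W)$.
\begin{enumerate}
\item The operator norms of $x$ and $y$ agree on $\End_\Delta(W)$ if and only if $y=x+c$ for a constant $c$.
\item Let $x$ and $y$ be self-dual. If $(W,h)$ is a split plane, their operator norms agree on all skew endomorphisms. In every other case they do so only if $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a common splitting basis $e_1,\dots,e_n$, and put $\delta_s=y(e_s)-x(e_s)$.

1. The matrix unit sending $e_l$ to $e_s$ has operator norm $x(e_s)-x(e_l)$ at $x$. So equal operator norms give $\delta_s=\delta_l$. The converse is clear.

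2. On a split plane a skew endomorphism acts by scalars $\pm\lambda$ on $L_{\pm1}$, so it has operator norm $\nu(\lambda)$ at every point. In general, describe an endomorphism $a$ by the entries $\lambda_{sl}=h(e_s^*,ae_l^*)$, so that $ae_l^*=\sum_se_s\lambda_{sl}$. Then $a$ is skew if and only if $\lambda_{ls}=-\epsilon\rho(\lambda_{sl})$ for all $s,l$. By \eqref{eq:dual} and self-duality,
\[\|a\|_x=\min_{s,l}\,\bigl(\nu(\lambda_{sl})+x(e_s)+x(e_l)\bigr),\]
and likewise for $y$.

Suppose that the operator norms agree on skew elements. Taking $\lambda_{sl}=1$, $\lambda_{ls}=-\epsilon$ and all other entries zero, we get
\[\delta_s+\delta_l=0\qquad(s\ne l).\]
Hence $x=y$ if $n\ge3$. If some $\lambda\ne0$ satisfies $\lambda=-\epsilon\rho(\lambda)$, a single diagonal entry $\lambda$ gives $\delta_s=0$ for any $n$. Such a $\lambda$ exists unless $\epsilon=1$ and $\rho=\mathrm{id}$. There remain the symmetric bilinear forms of dimension at most two. Such a form is either a split plane or anisotropic, and in the latter case there is only one self-dual norm.
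\end{proof}

\section{The centralizer}\label{sec:cent}

Fix $\beta\in\g$ such that $E=k[\beta]=\prod_{i\in I}E_i$ is a product of fields. Let $1_i$ be the identity of $E_i$, and put $\beta_i=1_i\beta$ and $V_i=1_iV$. The centralizer of $\beta$ in $\End_D(V)$ is $B=\prod B_i$, where $B_i=\End_{E_i\otimes_kD}(V_i)$. We put $H=G\cap B$ and $\h=\g\cap B$.

Define $-i$ by $\sigma(1_i)=1_{-i}$. Let $I_0$ be the set of indices with $i=-i$, let $I_+$ contain one index from each of the other pairs $\{i,-i\}$, and put $J=I_0\cup I_+$. Write $B_i=\End_{D_i'}(V_i')$ with a central division algebra $D'_i$ over $E_i$.
\begin{itemize}
\item For $i\in I_+$ let $\bH_i=\mathbf{GL}_{D'_i}(V'_i)$, a group over $F_i=E_i$.
\item For $i\in I_0$ the involution $\sigma|_{B_i}$ is adjoint to a non-degenerate hermitian or skew-hermitian form $h_i$ on $V_i'$ \cite[3.1, 4.2]{KMRT}. Let $\bH_i=\mathbf U(h_i)$, a group over the fixed field $F_i$ of $\sigma$ in $E_i$.
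\end{itemize}
Projection to $\prod_{i\in J}B_i$ identifies $H$ with $\prod_{i\in J}\bH_i(F_i)$, and $\h$ with the sum of the Lie algebras of the factors. We put $H^0=\prod_{i\in J}\bH_i^0(F_i)$. Following \cite{BS,Sk}, we define
\[\Bu(H)=\prod_{i\in J}\Bu(\bH_i,F_i).\]
A point is thus a tuple $x=(x_i)_{i\in J}$ of norms on the $V'_i$, self-dual for $i\in I_0$. The building depends only on the groups $\bH_i$, so we are free to choose the $V_i'$ conveniently.

For a commutative $k_0$-algebra $R$, the centralizer of $\beta$ in $\End_D(V)\otimes_{k_0}R$ is $\prod_i B_i\otimes_{k_0}R$. Hence the algebraic centralizer of $\beta$ in $\bG$ is $\bH=\prod_{i\in J}\Res_{F_i|k_0}\bH_i$. If $\beta$ is \emph{separable}, that is, if all $E_i|k$ are separable, then $\bH$ is reductive and $\Bu(H)$ is its building over $k_0$.

\begin{definition}
For $x\in\Bu(H)$ and $a\in\h$ put $\|a\|_x=\min_{i\in J}\|a_i\|_{x_i}$, and let $\h_x(t)=\{a\in\h:\|a\|_x\ge t\}$. A map $\phi:\Bu(H)\to\Bu(G)$ is a \emph{CLF-map} if $\g_{\phi(x)}\cap\h=\h_x$ for all $x$. Equivalently, $\|a\|_{\phi(x)}=\|a\|_x$ for all $x$ and all $a\in\h$.
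\end{definition}

\begin{definition}
A \emph{translation} of $\Bu(H)$ adds a constant to $x_i$ for each $i\in I_+$, translates $x_i$ whenever $(V'_i,h_i)$ is a split plane, and fixes the other coordinates. We write it as $x\mapsto x+\tau$, where $\tau$ lies in a real vector space $\cT$.
\end{definition}

The action of $\cT$ is free and commutes with that of $H^0$. Lemma \ref{lem:key}, applied to each factor, says that
\begin{equation}\label{eq:fibre}
\h_{x'}=\h_x\iff x'\in x+\cT.
\end{equation}

\section{Norms compatible with $E$}\label{sec:E}

Let $N_i$ be the set of $D$-norms on $V_i$ which are also $E_i$-norms. An \emph{$E$-$D$-norm} on $V$ is a sum $\bigoplus_{i\in I}y_i$ with $y_i\in N_i$. These norms correspond to the $o_E$-$o_D$-lattice functions of \cite{Sk}.

For $e=(e_i)\in E$ put $\nu(e)=\min_i\nu(e_i)$; this function is $\sigma$-invariant. A $D$-norm $y$ is an $E$-$D$-norm if and only if
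\begin{equation}\label{eq:E}
\|e\|_y\ge\nu(e)\qquad\text{for all }e\in E.
\end{equation}
Indeed, the inequality for the $1_i$ says that $(V_i)$ splits $y$. The inequalities for $e\in E_i^\times$ and for its inverse in $E_i$ say that $y(ev)=\nu(e)+y(v)$ on $V_i$.

\begin{proposition}\label{prop:iota}
For a suitable choice of $V'_i$ there is an affine, $B_i^\times$-equivariant isomorphism of ordered sets
\[\iota_i:\Norm_{D'_i}(V_i')\longrightarrow N_i\]
which commutes with adding constants and satisfies $\|b\|_{\iota_ix}=\|b\|_x$ for all $b\in B_i$.
\end{proposition}

\begin{proof}
Write $F=E_i$. If $D=k$, take $D_i'=F$, $V_i'=V_i$ and $\iota_i=\mathrm{id}$. Now let $D$ be a quaternion algebra. By \emph{generators} of $D$ we mean elements $\xi,\eta$ with $\xi\eta=-\eta\xi$ and $\xi^2,\eta^2\in k^\times$. We first note the following.
\begin{quote}
$(*)$ Let $K\in\{k,F\}$ be such that $C=K\otimes_kD$ is a division algebra. If a $K$-norm $y$ on a right $C$-vector space satisfies $y(vq)=y(v)+\nu(q)$ for $q=\xi,\eta$, then it is a $C$-norm.
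\end{quote}
To see this, expand $\lambda\in C^\times$ in the $K$-basis $Q=\{1,\xi,\eta,\xi\eta\}$. Each of the four terms has the form $\frac14\sum_{q\in Q}\pm q\lambda q^{-1}$, so it has valuation $\ge\nu(\lambda)$. Hence $y(v\lambda)\ge y(v)+\nu(\lambda)$. Replacing $(v,\lambda)$ by $(v\lambda,\lambda^{-1})$ gives equality.

Let $u$ be a non-square unit and $\pi$ a uniformizer of $k$. The square classes of $k$ are those of $1,u,\pi,u\pi$, and $(u,\pi)_k$ is the unique quaternion division algebra over $k$. The same holds over every local field of odd residue characteristic \cite[VI.2.2]{Lam}.

\emph{Case 1: none of $u,\pi,u\pi$ is a square in $F$.} Then $u$ is a non-square unit of $F$, and $\pi$ is a uniformizer of $F$ times a square. So $F\otimes_kD=(u,\pi)_F$ is a division algebra. Take it as $D'_i$, and take $V_i'=V_i$. By $(*)$ we have $N_i=\Norm_{D_i'}(V_i)$, and we put $\iota_i=\mathrm{id}$.

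\emph{Case 2: one of them is a square in $F$.} Since $D\cong(u,\pi)_k\cong(u,u\pi)_k$, we can choose generators with $\xi^2=\gamma^2$ for some $\gamma\in F$. The $F$-linear involution $\kappa(v)=\gamma^{-1}v\xi$ of $V_i$ commutes with $B_i$ and anticommutes with multiplication by $\eta$. If $V_i'$ is its fixed space, its eigenspace decomposition is therefore $V_i=V_i'\oplus V_i'\eta$. For $v,w\in V_i'$ we have
\begin{equation}\label{eq:act}
(v+w\eta)\xi=\gamma v-\gamma w\eta,\qquad (v+w\eta)\eta=w\eta^2+v\eta.
\end{equation}
It follows that each $b\in\End_F(V'_i)$ extends uniquely to an element of $B_i$, by $b(w\eta)=(bw)\eta$. So $B_i=\End_F(V_i')$, and $D_i'=F$.

Every $y\in N_i$ is $\kappa$-invariant, because $\nu(\gamma)=\nu(\xi)$. Thus the projectors $\frac12(1\pm\kappa)$ have operator norm $\ge0$, and $y$ is recovered from $x=y|_{V_i'}$ by
\begin{equation}\label{eq:two}
y(v+w\eta)=\min\bigl(x(v),\,x(w)+\nu(\eta)\bigr).
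\end{equation}
Conversely, for any $F$-norm $x$ on $V'_i$ this formula defines an $F$-norm $y=\iota_ix$ on $V_i$. It is a $D$-norm by \eqref{eq:act} and $(*)$ with $K=k$. So $\iota_i$ is a bijection onto $N_i$.

In every case $\iota_ix$ is either $x$ or the direct sum of $x$ and a shifted copy of $x$, with $B_i$ acting diagonally. This gives all the stated properties. For affineness, recall that $m_\theta$ does not depend on the scalars.
\end{proof}

\section{The embedding of $\Bu(H)$ into $\Bu(G)$}\label{sec:ex}

The form $h$ pairs $V_i$ perfectly with $V_{-i}$, and $V_i$ is orthogonal to all other $V_l$. The definition of $\#$ and \eqref{eq:dual} apply to this pairing. Since $h(ev,w)=h(v,\sigma(e)w)$ for $e\in E$, they give an affine bijection $\#:N_i\to N_{-i}$, and $(\bigoplus y_i)^\#=\bigoplus y_i^\#$. The self-dual $E$-$D$-norms are therefore exactly the norms
\begin{equation}\label{eq:sd}
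\bigoplus_{i\in I_0}y_i\ \oplus\ \bigoplus_{i\in I_+}(y_i\oplus y_i^\#),\qquad y_i\in N_i,\quad y_i=y_i^\#\text{ for }i\in I_0.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $i\in I_0$. After adding a constant to $\iota_i$, we have $(\iota_ix)^\#=\iota_i(x^\#)$ for all $x\in\Norm_{D_i'}(V_i')$. Here the duals are taken for $h$ and for $h_i$ respectively.
\end{lemma}

\begin{proof}
The map $\psi=\#\circ\iota_i^{-1}\circ\#\circ\iota_i$ preserves the order and commutes with adding constants. By Proposition \ref{prop:iota} and two applications of \eqref{eq:adj}, it also preserves operator norms on $B_i$. So $\psi(x)=x-c(x)$ for a real number $c(x)$, by Lemma \ref{lem:key}.

Given $x$ and $x'$, let $t$ be the least real number with $x\le x'+t$; a common splitting basis shows that it exists. Applying $\psi$ gives $x\le x'+t+c(x)-c(x')$, so $c(x)\ge c(x')$. By symmetry $c$ is constant. Thus $(\iota_ix)^\#=\iota_i(x^\#)+c$, and $\iota_i+c/2$ commutes with $\#$.
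\end{proof}

From now on the $\iota_i$ are normalized in this way. They keep the properties in Proposition \ref{prop:iota}. Let $j(x)$ be the norm \eqref{eq:sd} with $y_i=\iota_ix_i$ for $i\in J$.

\begin{theorem}\label{thm:ex}
The map $j:\Bu(H)\to\Bu(G)$ is an injective, affine, $H$-equivariant CLF-map. Its image is the set of self-dual $E$-$D$-norms.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dual} and \eqref{eq:sd}, $j$ is a bijection onto that set. It is affine because the $\iota_i$, duality and direct sums are. For $g\in H$, the self-dual $E$-$D$-norms $gj(x)$ and $j(gx)$ agree on $V_i$ for all $i\in J$, so they are equal. Finally, \eqref{eq:adj} and Proposition \ref{prop:iota} give
\begin{equation}\label{eq:B}
\|\sigma(b)\|_{j(x)}=\|b\|_{j(x)}=\|b\|_{x_i}\qquad(i\in J,\ b\in B_i).
\end{equation}
For $a\in\h$ we have $a_{-i}=-\sigma(a_i)$, so $\|a\|_{j(x)}=\min_{i\in I}\|a_i\|_{j(x)}=\|a\|_x$.
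\end{proof}

\section{The set of all CLF-maps}\label{sec:all}

\begin{proposition}\label{prop:all}
Two points $x\in\Bu(H)$ and $y\in\Bu(G)$ satisfy $\g_y\cap\h=\h_x$ if and only if $y\in j(x+\cT)$. The CLF-maps are therefore exactly the maps $x\mapsto j(x+\tau(x))$, where $\tau:\Bu(H)\to\cT$ is an arbitrary function.
\end{proposition}

\begin{proof}
If $y$ lies in the image of $j$, the equivalence follows from Theorem \ref{thm:ex} and \eqref{eq:fibre}. So it suffices to show that $\g_y\cap\h=\h_x$ implies \eqref{eq:E}. For skew $e\in E$ this is immediate, since $e\in\h$ and hence $\|e\|_y=\|e\|_{j(x)}\ge\nu(e)$.

Let $e\in E_i$, where $\beta_i\ne0$. Let $z$ be the component of $\beta$ in the algebra $E_i+E_{-i}$, and let $z'$ be its inverse in that algebra. Both are skew, and $\nu(z')=-\nu(z)$ because $\nu(\beta_{-i})=\nu(\beta_i)$. In the identity
\[2e=(e-\sigma(e))+z\cdot z'(e+\sigma(e))\]
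the elements $e-\sigma(e)$, $z$ and $z'(e+\sigma(e))$ are skew. Hence
\[\|e\|_y\ge\min\bigl(\nu(e),\ \nu(z)+\nu(z')+\nu(e)\bigr)=\nu(e).\]
This proves \eqref{eq:E} on the ideal $\beta E=\bigoplus_{\beta_i\ne0}E_i$.

If this ideal is proper, then $E/\beta E=k$, so it omits exactly one factor of $E$, and that factor is $k$. For $e\in E$ let $\lambda\in k$ be its component there. Then $e-\lambda\in\beta E$, and both $\lambda$ and $e-\lambda$ have valuation $\ge\nu(e)$. So \eqref{eq:E} holds for $e$ as well.
\end{proof}

The case $\cT=0$ is statement (a).

\begin{theorem}\label{thm:a}
If $I_+$ is empty and no $\bH_i$ is $F_i$-isomorphic to $\Ois$, then $j$ is the only CLF-map from $\Bu(H)$ to $\Bu(G)$. \qed
\end{theorem}

Each excluded factor has a non-trivial split torus in the center of its identity component. So the theorem applies whenever no such torus occurs.

\section{Affine functions on buildings}\label{sec:rig}

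Let $X$ be the building of a connected reductive group over a non-Archimedean local field, and let $Z$ be the group of rational points of its maximal split central torus. We use the following basic properties of $X$ \cite[1.2--1.4, 2.1]{Ti}.
\begin{itemize}
\item Any two points lie in a common apartment.
\item The vector space underlying an apartment $\cA$ is spanned by the coroots and by the vectors of the translations through which $Z$ acts.
\item Every element of a root group of $\cA$ fixes a half-space of $\cA$ pointwise.
\item For each root, some product of elements of root groups acts on $\cA$ as a reflection in the direction of the coroot.
\end{itemize}

\begin{proposition}\label{prop:rig}
Every $Z$-invariant affine function $X\to\R$ is constant.
\end{proposition}

\begin{proof}
Fix an apartment $\cA$. Consider the group elements $g$ such that $f\circ g=f$ on $\cA$ for \emph{all} affine functions $f$ on $X$. They are closed under multiplication, because $f\circ g$ is again affine. They include the elements of the root groups, because two affine functions on $\cA$ which agree on a half-space are equal.

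So the restriction of an affine function $f$ to $\cA$ is invariant under a reflection for each root, and its linear part vanishes on the coroots. If $f$ is also $Z$-invariant, the linear part is zero. Then $f$ is constant on each apartment, and hence on $X$.
\end{proof}

\section{Uniqueness in the general case}\label{sec:gen}

\begin{theorem}\label{thm:b}
Let $\phi:\Bu(H)\to\Bu(G)$ be an affine CLF-map which is equivariant for the center of $H^0$. Then $j^{-1}\circ\phi$ is a translation. In particular $\phi$ is $H^0$-equivariant and has the same image as $j$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:all} we have $j^{-1}\phi(x)=x+\tau(x)$ with $\tau(x)\in\cT$. This map is affine and equivariant for the center of $H^0$. Since $\cT$ acts freely and
\[m_\theta(x+\tau,x'+\tau')=m_\theta(x,x')+\theta\tau+(1-\theta)\tau',\]
the function $\tau$ is affine and invariant under that center. Fix all coordinates of $x$ except $x_i$, and apply Proposition \ref{prop:rig} to the group $\bH_i^0$ and to each component of $\tau$. It shows that $\tau$ does not depend on $x_i$. As $i$ is arbitrary, $\tau$ is constant.
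\end{proof}

\section{Torality}\label{sec:tor}

For separable $\beta$, the map $j$ is called \emph{toral} if each maximal $k_0$-split torus of $\bH$ lies in a maximal $k_0$-split torus of $\bG$ whose apartment contains the image of the apartment of the first.

\begin{theorem}\label{thm:tor}
The map $j$ sends apartments into apartments. If $\beta$ is separable, it is toral.
\end{theorem}

\begin{proof}
An apartment $\cA$ of $\Bu(H)$ is given by decompositions of $V'_i$ into lines for $i\in I_+$, and by Witt decompositions of $V_i'$ for $i\in I_0$. Let $p_1,\dots,p_r\in B$ be the projectors onto all lines of the former and onto the lines of positive index of the latter. Put $p_{-s}=\sigma(p_s)$ and $p_0=1-\sum_{s\ne0}p_s$. These are orthogonal idempotents, and the elements
\[p_0+\sum_{s=1}^r(\lambda_sp_s+\lambda_s^{-1}p_{-s})\]
form a $k_0$-split torus $\mathbf S\subseteq\bH$. For separable $\beta$ it is the maximal $k_0$-split torus belonging to $\cA$. In all cases $S=\mathbf S(k_0)$ acts on $\cA$ through a lattice of translations of full rank. So $\cA$ is the convex hull of the orbit $Sx$ of any point $x\in\cA$.

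Put $y=j(x)$. By \eqref{eq:B} we have $\|p_s\|_y\ge0$ for $s\ne0$, hence also for $s=0$. Thus $y$ is split by the spaces $U_s=p_sV$. Moreover $h(U_s,U_l)=0$ unless $l=-s$.

For $s>0$ choose a basis of $U_s$ splitting $y|_{U_s}$. By \eqref{eq:dual} the dual basis of $U_{-s}$ splits $y|_{U_{-s}}$. By Theorem \ref{thm:BT}, some Witt decomposition of $U_0$ splits the self-dual norm $y|_{U_0}$. Together these give a Witt decomposition of $V$ which splits $y$ and refines $(U_s)$. Its torus contains $\mathbf S$. Its apartment therefore contains $Sy=j(Sx)$ and, being convex, contains $j(\cA)$.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[BL02]{BL} P. Broussous and B. Lemaire, Building of $\mathrm{GL}(m,D)$ and centralizers, \emph{Transform. Groups} 7 (2002), 15--50.

\bibitem[BS09]{BS} P. Broussous and S. Stevens, Buildings of classical groups and centralizers of Lie algebra elements, \emph{J. Lie Theory} 19 (2009), 55--78.

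\bibitem[BT84]{BT1} F. Bruhat and J. Tits, Sch\'emas en groupes et immeubles des groupes classiques sur un corps local, \emph{Bull. Soc. Math. France} 112 (1984), 259--301.

\bibitem[BT87]{BT2} F. Bruhat and J. Tits, Sch\'emas en groupes et immeubles des groupes classiques sur un corps local. II. Groupes unitaires, \emph{Bull. Soc. Math. France} 115 (1987), 141--195.

\bibitem[KMRT98]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[Lam05]{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.

\bibitem[Lan00]{La} E. Landvogt, Some functorial properties of the Bruhat--Tits building, \emph{J. Reine Angew. Math.} 518 (2000), 213--241.

\bibitem[Lem09]{Le} B. Lemaire, Comparison of lattice filtrations and Moy--Prasad filtrations for classical groups, \emph{J. Lie Theory} 19 (2009), 29--54.

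\bibitem[LS07]{LS} A. Lytchak and V. Schroeder, Affine functions on $\mathrm{CAT}(\kappa)$-spaces, \emph{Math. Z.} 255 (2007), 231--244.

\bibitem[MP94]{MP} A. Moy and G. Prasad, Unrefined minimal $K$-types for $p$-adic groups, \emph{Invent. Math.} 116 (1994), 393--408.

\bibitem[PY02]{PY} G. Prasad and J.-K. Yu, On finite group actions on reductive groups and buildings, \emph{Invent. Math.} 147 (2002), 545--560.

\bibitem[Sch85]{Sch} W. Scharlau, \emph{Quadratic and Hermitian Forms}, Springer, 1985.

\bibitem[Sko10]{Th} D. Skodlerack, \emph{Embedding types and canonical affine maps between Bruhat--Tits buildings of classical groups}, thesis, Humboldt-Universit\"at zu Berlin, 2010, arXiv:1004.4030.

\bibitem[Sko12]{Sk2} D. Skodlerack, Field embeddings which are conjugate under a $p$-adic classical group, arXiv:1209.1667.

\bibitem[Sko13]{Sk} D. Skodlerack, The centralizer of a classical group and Bruhat--Tits buildings, \emph{Ann. Inst. Fourier} 63 (2013), 515--546, arXiv:0903.4627.

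\bibitem[Tit79]{Ti} J. Tits, Reductive groups over local fields, \emph{Proc. Sympos. Pure Math.} 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}
\end{document}
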